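\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Prescribing the Volume and Cusp Volume of Hyperbolic Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, apart from margins of bounded width, B\"or\"oczky's inequality is the only relation between the volume and the cusp volume of a hyperbolic knot. In every closed orientable 3-manifold and for every $\eps>0$, there is a constant $C$ such that any pair $(v,w)$ with $21\le w\le(0.853\dots)v-C$ is within $\eps$ of the volume and cusp volume of a knot. The knot can be chosen in any concordance class, or one crossing change away from any given knot. In each of these families, cusp densities are therefore dense in $[0,0.853\dots]$ and cusp volumes are dense in $[21,\infty)$. Some margin is necessary: the best cusp density among knots in $S^3$ of volume about $V$ falls short of $0.853\dots$ by an amount of order exactly $1/V$. We also show that cusp crossing densities of links are dense in $[0,3]$.
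\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic knot has two basic measures of size, the volume of its complement and the volume of its cusp. This paper asks which pairs of values they can take.

Throughout, $Y$ is a closed connected orientable 3-manifold. A link $L\subset Y$ is hyperbolic if its complement has a complete hyperbolic metric of finite volume $vol(L)$. A horoball neighborhood of a hyperbolic knot $K$ can be expanded until it first touches itself, and its volume is then the \emph{cusp volume} $cv(K)$. For a link, $cv(L)$ is the largest total volume of cusps with disjoint embedded interiors. The \emph{restricted cusp volume} $cv_R(L,K)$ of a component $K$ is obtained by expanding the cusp of $K$ alone.

\begin{definition}
The \emph{cusp density} of a hyperbolic knot or link $L$ is
$$cd(L):=\frac{cv(L)}{vol(L)}.$$
\end{definition}

Write $v_{tet}$ and $v_{oct}$ for the volumes of the regular ideal tetrahedron and octahedron. B\"or\"oczky's packing theorem \cite{Bor} gives
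$$cd(L)\le d_0:=\frac{\sqrt3}{2v_{tet}}=0.853\dots,$$
with equality for the figure-eight knot. In \cite{Adams02}, Adams proved that cusp densities of hyperbolic manifolds are dense in $[0,d_0]$. In \cite{AKMSSW}, Adams, Kaplan-Kelly, Moore, Shapiro, Sridhar and Wakefield obtained the same interval for links in $S^3$ and the interval $[0,0.6826\dots]$ for knots in $S^3$, and asked whether knots can approach $d_0$. (A set is called dense in an interval if its closure contains the interval.) Knots of arbitrarily small cusp density come from \cite{EL}, whereas alternating knots have cusp density bounded away from zero \cite{LP}. In \cite{SW}, it was proved that every knot in $S^3$ is concordant to hyperbolic knots of arbitrarily large volume.

In Sections 2 and 3 we construct pieces of low and of high cusp density. In Section 4 we assemble them, and find that the numerator and denominator of cusp density can be prescribed separately, in every ambient manifold.

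\begin{theorem}\label{main}
Let $J$ be a knot in $Y$ and let $\eps>0$. There is a constant $C=C(Y,J,\eps)$ such that whenever
$$21\le w\le d_0v-C,$$
there are infinitely many hyperbolic knots $K\subset Y$ with
$$|vol(K)-v|<\eps\qquad\text{and}\qquad|cv(K)-w|<\eps.$$
These knots can be chosen to satisfy either one of the following conditions.
\begin{enumerate}
\item[(a)] $K$ is smoothly concordant to $J$ in $Y\times[0,1]$.
\item[(b)] $K$ is obtained from $J$ by a single crossing change.
\end{enumerate}
\end{theorem}

Letting $v\to\infty$ with either $w/v$ or $w$ fixed gives the following.

\begin{corollary}
Among the hyperbolic knots in any concordance class in $Y$, and among those one crossing change from any given knot in $Y$, cusp densities are dense in $[0,0.853\dots]$ and cusp volumes are dense in $[21,\infty)$. In particular, this holds for slice knots and for knots of unknotting number one in $S^3$.
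\end{corollary}

By contrast, volumes form a well-ordered set \cite{Thurston}, which is why $C$ must depend on $\eps$. A positive lower bound on $w$ is needed as well, since $cv(K)\ge\sqrt3$ always holds \cite{GHMTY}. The next theorem shows that there is also an empty strip along the upper boundary.

\begin{theorem}\label{gap}
If $K\subset Y$ is a hyperbolic knot, then either its complement is a union of regular ideal tetrahedra, or $cv(K)\le d_0\,vol(K)-10^{-6}$. Moreover, there is a constant $C'$ such that for all large $V$,
$$d_0-\frac{C'}{V}\le\sup\{cd(K):K\subset S^3,\ V\le vol(K)\le V+1\}\le d_0-\frac{10^{-6}}{V+1}.$$
\end{theorem}

We do not claim that the constants $21$ and $10^{-6}$ are optimal. Theorem \ref{links} extends Theorem \ref{main} to links, with the cusp volume of each component prescribed.

As with the belted sums of \cite{Adams85,AKMSSW}, we glue along thrice-punctured spheres, so that volumes add, and so do cusp volumes measured at a common meridian length. We organize the gluing with the moves on trivalent graphs used by van der Veen \cite{vdV}. They let us keep the cusp of the knot entirely out of the piece that carries the topology of $(Y,J)$, whose geometry is unknown. The pieces that do meet the cusp come from the boundary of the Maskit slice.

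In Section 5 we turn briefly to the \emph{cusp crossing density} $d_{cc}(L)=cv(L)/c(L)$ of links in $S^3$, where $c(L)$ is the crossing number. In \cite{AKMSSW}, its values were shown to be dense in $[0,2.120\dots]$ and conjectured to be dense in $[0,3]$. We prove this.

\section{Cusp Volume of Graphs}

By a \emph{graph} we mean a finite trivalent graph in a closed orientable 3-manifold, with circle components allowed. Its \emph{exterior} $X(G)$ is obtained by removing $G$ and an open ball about each vertex, so $\partial X(G)$ consists of thrice-punctured spheres. We call $G$ \emph{hyperbolic} if $X(G)$ has a complete hyperbolic metric of finite volume $vol(G)$ with totally geodesic boundary. Each edge then has a cusp whose cross-sections are Euclidean annuli, bounded by geodesic meridians.

\begin{definition}
The \emph{width} $\omega$ of an edge or circle of a hyperbolic graph is the volume of its horocusp of meridian length 2, whether or not that horocusp embeds. A set of edges and circles \emph{admits} $m$ if their entire open horocusps of meridian length $m$ embed disjointly in $X(G)$.
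\end{definition}

The horocusp of meridian length $m$ has volume $\omega m^2/4$. For an edge, $\omega$ is also the distance between the two boundary circles of the cross-section of meridian length 2. A horocusp that embeds meets $\partial X(G)$ only along its sides, so the definition excludes the poking discussed in \cite{AKMSSW}.

\begin{lemma}\label{glue}
Suppose $X(G)$ is obtained from exteriors of hyperbolic graphs by gluing boundary spheres in pairs. Then $G$ is hyperbolic and the volumes add. When edges are joined meridian to meridian to form an edge or circle of $G$ with that meridian, their widths add. A set of such edges and circles admits $m$ if its constituent edges admit $m$ in each piece.
\end{lemma}

\begin{proof}
Any homeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry, so the metrics match, as in \cite{Adams85}. The isometries match horocycles of length $m$. Hence the horocusps of meridian length $m$ in the pieces fit together exactly along their sides.
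\end{proof}

The lemma applies to the following two operations.

A \emph{vertex sum} of $G\subset Y$ with $G'\subset S^3$ removes a ball about a vertex of each and glues the resulting spheres, matching the edges in any desired way. The result is a graph in $Y$. A cycle through the vertex changes by connected sum with the corresponding cycle of $G'$.

To \emph{unzip} an edge $e$ with distinct endpoints, replace it by two parallel strands that join the other two half-edges at one end to those at the other end. A half twist lets us use either matching. Then add a small circle, called a \emph{ring}, around the two strands. Cutting the new exterior along the twice-punctured disk bounded by the ring gives back $X(G)$. The cusp of $e$ has become the cusp of the ring.

\begin{remark}\label{fill}
A $1/N$ filling on a ring preserves the ambient manifold and puts $N$ full twists in the strands through its disk. By Thurston's Dehn surgery theorem \cite{Thurston}, applied to the double if there is boundary, such fillings of a hyperbolic graph are hyperbolic when all the $|N|$ are large. They converge geometrically to the unfilled manifold, and their volumes converge to its volume strictly from below. If all components of a link $L$ except $K$ are filled, the maximal cusps also converge, so the cusp volumes tend to $cv_R(L,K)$; see \cite{Adams02,AKMSSW}.
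\end{remark}

The exterior of the planar \emph{tetrahedral graph} is a regular ideal octahedron doubled along four alternate faces \cite{vdV}. The standard horoball packing cuts off a unit square at each vertex of the octahedron. Thus the volume is $2v_{oct}$, the six edges admit 2, and each has width 1.

Let $S$ be the four-punctured sphere. Its essential simple closed curves are indexed by slopes in $\mathbb Q\cup\{\infty\}$, and $p/q$ and $p'/q'$ are \emph{neighbors} if $|pq'-p'q|=1$.

\begin{definition}
For distinct slopes $r,s$, the \emph{two-bridge graph} $\Gamma(r,s)$ in $S^3=B_-\cup(S^2\times I)\cup B_+$ consists of four vertical \emph{strands} in $S^2\times I$ and an unknotted letter H in each of the balls $B_\pm$. The crossbars are the lower and upper \emph{tunnels}, and their meridians have slopes $r$ and $s$.
\end{definition}

The exterior is $S\times I$ with the curve $r$ removed from the bottom and the curve $s$ from the top. Up to reflection, it depends only on the $GL_2(\mathbb Z)$-orbit of $\{r,s\}$. For neighbors we get the tetrahedral graph.

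Unzip the upper tunnel, choosing the matching so that each of the two resulting \emph{long edges} joins the two lower vertices. This gives a theta graph with one ring, which we call $\Theta(r,s)$. The lower tunnel and either long edge form an unknot, since it meets both $B_-$ and the complementary ball in an unknotted arc. This unknot meets the disk of the ring once. After any twisting on the ring, the two long edges form a knot with at most two bridges.

\begin{lemma}\label{maskit}
For a dense set of $\omega\in[\sqrt3/2,1]$, there is a hyperbolic graph $\Gamma(\infty,s)$ whose lower tunnel has width $\omega$ and admits 2.
\end{lemma}

\begin{proof}
We use the Maskit slice \cite{KS}. For each $s\in\mathbb R$ there is a unique marked punctured-torus group with end invariants $(\infty,s)$, and it depends continuously on $s$ by Minsky \cite[Theorem B]{Minsky}. It is generated by
$$z\mapsto z+2\quad\text{and}\quad z\mapsto\mu(s)+1/z,\qquad\im\mu(s)>0,$$
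where the first generator has slope $\infty$. The half-planes $\im z<0$ and $\im z>\im\mu(s)$ are components of its domain of discontinuity. One has $\im\mu(0)=2$ and $\im\mu(1/2)=\sqrt3$.

For rational $s$ the group is geometrically finite, with both slopes $\infty$ and $s$ parabolic. The punctured torus and $S$ cover a common orbifold, so there is a commensurable group isomorphic to $\pi_1(S)$, in which the curve of slope $\infty$ is $z\mapsto z+4$; see \cite[Chapter 2]{ASWY}. Its convex core is $X(\Gamma(\infty,s))$. The lower tunnel therefore has width $\omega=\frac12\im\mu(s)$. By continuity, these widths are dense in $[\sqrt3/2,1]$.

Suppose $\omega\le1$, and rescale so that the meridian is $z\mapsto z+2$. The universal cover of the exterior lies between two vertical boundary planes at distance $\omega$, and the horoball $H$ in question has height 1. Every other boundary plane is a hemisphere of diameter at most $\omega$, so it misses $H$. Any other translate of $H$ is centered at the point of tangency of two boundary planes. Let their diameters be $D_1\le D_2\le\infty$, so that $D_1\le\omega$. If the translate has diameter $h$, inversion at its center shows that $h(1/D_1+1/D_2)=\omega$. Hence $h\le\omega^2\le1$, and the two open horoballs are disjoint.
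\end{proof}

We now construct the pieces of low cusp density.

\begin{definition}
A \emph{frame} for $J\subset Y$ is a hyperbolic graph consisting of a theta graph $e_1\cup e_2\cup e_3$ and some rings, such that the cycle $e_1\cup e_2$ is isotopic to $J$ and the rings bound disjoint disks, each meeting this cycle at most once. Its \emph{width} is the sum of the widths of $e_1$ and $e_2$.
\end{definition}

Twisting on the rings of a frame does not change the knot type of its cycle.

\begin{lemma}\label{frame}
Given $J$, $\eps>0$ and $\Omega$, there is a number $u_0$ with the following property. For all $u\ge u_0$ and $4+\frac{7\sqrt3}{2}\le\omega\le\Omega$, there is a frame for $J$ in which $\{e_1,e_2\}$ admits 2, with volume within $\eps$ of $u$ and width within $\eps$ of $\omega$.
\end{lemma}

\begin{proof}
By Myers \cite[Theorem 1.1]{Myers}, any nonempty system of proper arcs in a link exterior is homotopic, relative to its endpoints, to one whose exterior is irreducible and boundary-irreducible and has no essential annuli or tori. Use such an arc to extend $J$ to a theta graph. Its three meridians cut the boundary of a regular neighborhood into two pairs of pants. Thurston's hyperbolization theorem for pared manifolds \cite{Morgan} gives a geometrically finite structure in which they are parabolic. The convex core is bounded by thrice-punctured spheres, which are totally geodesic. So a frame exists.

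Next we vary the volume. For neighbors $r,s$, fill the ring of $\Theta(r,s)$. By Remark \ref{fill}, this gives two hyperbolic theta graphs with volumes $a<b<a+\eps$, each containing an unknotted cycle. Vertex sums matching these cycles with $e_1\cup e_2$ take frames for $J$ to frames for $J$. The volumes added by $j$ such sums come within $\eps$ of every point of $[ja,jb]$, and these intervals overlap for large $j$. So every sufficiently large number is within $\eps$ of the volume of a frame.

To control the cusps, we define a move that \emph{renews} $e_1$. Replace one vertex by a small triangle $p_1p_2p_3$ with $p_i\in e_i$. This is a vertex sum with the tetrahedral graph. Now unzip $e_1$, so that from the other vertex $e_2$ continues into $p_1p_3$ and $e_3$ continues into $p_1p_2$. We get a theta graph with vertices $p_2,p_3$ and edges
$$e_1'=p_2p_3,\qquad e_2'=e_2\cup p_1p_3,\qquad e_3'=e_3\cup p_1p_2.$$
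The cycle $e_1'\cup e_2'$ follows the old cycle except for a detour through $p_3$. It meets the old disks as before and the new disk once, so this is again a frame for $J$. The cusp of $e_1'$ is that of a single edge of the tetrahedral graph, so it has width 1 and admits 2. The cusp of $e_2'$ is made from that of $e_2$ and those of two edges of the tetrahedral graph. The edge $e_2$ is renewed in the same way.

Starting from any frame, first renew $e_1$. Then take vertex sums with graphs $\Theta(\infty,s_1),\dots,\Theta(\infty,s_j)$ given by Lemma \ref{maskit}, matching their lower tunnels, of widths $\omega_1,\dots,\omega_j$, with $e_1$. Finally renew $e_2$. By Lemma \ref{glue}, the result is a frame in which $\{e_1,e_2\}$ admits 2, and its width is
$$4+\omega_1+\dots+\omega_j.$$
Neither this width nor the added volume depends on the starting frame.

The intervals $[j\sqrt3/2,j]$ with $j\ge7$ cover $[7\sqrt3/2,\infty)$. Hence finitely many lists $(s_1,\dots,s_j)$ suffice to approximate every $\omega$ in the statement, and the added volume is bounded. For large $u$ we can therefore choose the starting frame so that the total volume is within $\eps$ of $u$.
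\end{proof}

\section{Cusp Density of Two-Bridge Graphs}

Let $f_0=(0,1)$, $f_1=(1,0)$ and $f_{k+2}=f_k+f_{k+1}$. Let $s_k$ be the slope of $f_k$, and put $\Gamma_n=\Gamma(s_0,s_n)$. For large $n$, the middle of $X(\Gamma_n)$ consists of nearly regular tetrahedra. The difficulty is that a single early tangency near an end would shrink the cusp along its whole length. To rule this out we compute the structure, using J{\o}rgensen's trace recursion (see \cite{ASWY}) and layered triangulations as in \cite{GF}.

\begin{definition}
Let $n\ge3$ and let $x_0,\dots,x_n$ be nonzero complex numbers. Put $\phi_k=(-1)^k\arg x_k$ and $m=\min|x_k|$. The sequence is \emph{balanced} if
\begin{enumerate}
\item[(i)] $x_0=x_n=2$, any three consecutive terms satisfy $x^2+y^2+z^2=xyz$, and $x_{k-1}+x_{k+2}=x_kx_{k+1}$ for $1\le k\le n-2$;
\item[(ii)] $\phi_k>0$ for $0<k<n$, and $\phi_k+\phi_{k+1}<\pi/2$ for $0\le k<n$;
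\item[(iii)] $|x_k|\le1.3\,m$ for all $k$.
\end{enumerate}
\end{definition}

When horospheres are chosen at the ends of a geodesic, its \emph{$\lambda$-length} is $e^{\ell/2}$, where $\ell$ is the signed distance between them.

\begin{lemma}\label{block}
A balanced sequence gives a hyperbolic structure on $\Gamma_n$ with $2n+4$ ideal tetrahedra. The four strands admit $m$, and their horocusps of meridian length $m$ have a point of tangency. With respect to these horocusps, the edges of slope $s_k$ have $\lambda$-length $|x_k|/m$.
\end{lemma}

\begin{proof}
Each triple $(s_k,s_{k+1},s_{k+2})$ gives an ideal triangulation of $S$ with four triangles and two edges of each slope. For $1\le k\le n-2$, place a layer of two tetrahedra between the triangulations $(s_{k-1},s_k,s_{k+1})$ and $(s_k,s_{k+1},s_{k+2})$. In each of them, the pairs of opposite edges have slopes $(s_k,s_k)$, $(s_{k+1},s_{k+1})$ and $(s_{k-1},s_{k+2})$.

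Cap off the bottom by coning its four triangles to a new ideal vertex, gluing the cones to one another only over the edges of slopes $s_1$ and $s_2$. The cap is an ideal cone on the annulus obtained by cutting $S$ along the edges of slope $s_0$, and its free faces form two thrice-punctured spheres. Cap off the top in the same way, using $s_n$. The result is $X(\Gamma_n)$, with $2(n-2)+8$ tetrahedra.

Give the edges of slope $s_k$ the $\lambda$-length $|x_k|/m$, and give the cone edges $\lambda$-length 1. In an ideal triangle $ijl$, the horocyclic arc at $i$ has length $\lambda_{jl}/(\lambda_{ij}\lambda_{il})$. It follows that six positive numbers are the $\lambda$-lengths of an ideal tetrahedron exactly when the three products of opposite pairs are the sides of a Euclidean triangle. The dihedral angle at each pair is then the angle opposite the corresponding side.

By (i), $x_k^2+x_{k+1}^2=x_{k-1}x_{k+2}$. So the triangle for layer $k$ has vertices $0$, $x_k^2$ and $x_{k-1}x_{k+2}$. It is nondegenerate by (ii), and the dihedral angles at the three pairs listed above are
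\begin{gather*}
\alpha_k=2\phi_{k+1}+\phi_{k+2}-\phi_{k-1},\qquad
\beta_k=2\phi_k-\phi_{k+2}+\phi_{k-1},\\
\gamma_k=\pi-2\phi_k-2\phi_{k+1}.
\end{gather*}
Since $x_0=2$, we have $(x_2-x_1)^2=-4$, so $x_2-x_1=2i$. The triangle for the bottom cap therefore has vertices $0,x_1,x_2$. Its dihedral angles at slopes $s_0,s_1,s_2$ are $\phi_1+\phi_2$, $\pi/2-\phi_2$ and $\pi/2-\phi_1$. The top cap is symmetric.

Away from the caps, the total angle at an edge of slope $s_k$ is
$$\gamma_{k-2}+2\beta_{k-1}+2\alpha_k+\gamma_{k+1},$$
which equals $2\pi$ identically in the $\phi_j$. Near the bottom, the cap supplies exactly the missing terms. Indeed, with $\phi_{-1}=\phi_0=0$, it contributes $\pi-2\phi_1=\gamma_0$ at slope $s_2$ and $\pi-2\phi_2=\gamma_{-1}+2\beta_0$ at slope $s_1$. The boundary edges of slope $s_0$ have total angle $2(\phi_1+\phi_2)+\gamma_1=\pi$. A cone edge receives each of the three angles of the cap once, so it also has total angle $\pi$. The same holds at the top.

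The horospheres match across all faces, so we have a complete hyperbolic structure with geodesic boundary. On the boundary, the meridian of a strand consists of two horocyclic arcs of length $m/|x_0|$, so it has length $m$.

All $\lambda$-lengths lie in $[1,1.3]$. Hence the open horoballs at the vertices of each tetrahedron are disjoint. Each horospherical triangle has sides at most $1.3$, with ratios at most $1.69<\sqrt3$. Its largest angle is thus in $[\pi/3,2\pi/3)$, and its circumradius is at most $1.3/\sqrt3<1$. This says that the horoball misses the opposite face. So the horocusps embed. They are tangent along the edges with $|x_k|=m$.
\end{proof}

\begin{remark}\label{three}
The sequence $2,\sqrt3-i,\sqrt3+i,2$ is balanced. So $X(\Gamma_3)$ consists of ten regular tetrahedra, and its strands admit 2. Their cross-sections contain 32 equilateral triangles of side 1, so their total width is $4\sqrt3$. These are the numbers behind the value $0.6826\dots$ of \cite{AKMSSW}.
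\end{remark}

We first solve the recursion with only one end. The solution corresponds to the golden mean point of the Maskit boundary, which is explored numerically in \cite{MSW}. Put
$$\xi=\sqrt3\,e^{i\pi/6},\qquad\rho=\frac{\sqrt7-\sqrt3}{2}=0.45685\dots,\qquad q=\rho^2.$$
Then $\xi+\bar\xi=\xi\bar\xi=3$ and $q^2-5q+1=0$.

\begin{lemma}\label{series}
There are holomorphic functions $y_k(t)$, $k\ge-1$, on a neighborhood of the disk $|t|\le1$, with
$$y_{k-1}+y_{k+2}=y_ky_{k+1},\quad y_{k+2}(t)=y_k(qt),\quad y_0(0)=\xi,\quad y_1(0)=\bar\xi,\quad y_0'(0)\ne0.$$
The function $y_0-2$ has a simple zero $t_*$ with $|t_*|<1$. At $t_*$, for all $k\ge1$,
$$\sqrt3<|y_k|<1.28\sqrt3,$$
and $(-1)^k\arg y_k$ differs from $30^\circ$ by less than $17^\circ$ if $k=1$, and by less than $8^\circ$ if $k\ge2$.
\end{lemma}

\begin{proof}
We look for $A(t)=\sum a_jt^j$ with $a_0=\xi$ such that, writing $A^*(t)=\sum\bar a_jt^j$,
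$$A(t)+A^*(\rho^3t)=A^*(\rho t)A(\rho^2t).$$
We then set $y_k(t)=A(\rho^kt)$ for even $k$ and $y_k(t)=A^*(\rho^kt)$ for odd $k$. This equation and its conjugate give the recursion. For $j\ge1$, comparing coefficients gives
\begin{equation}\label{coef}
P_ja_j-Q_j\bar a_j=\sum_{l=1}^{j-1}\rho^{2j-l}\bar a_la_{j-l},\qquad P_j=1-q^j\bar\xi,\quad Q_j=\rho^j(\xi-q^j).
\end{equation}
Here $|P_j|^2-|Q_j|^2=(1-q^j)(1-5q^j+q^{2j})$ vanishes only for $j=1$. Take $a_1$ to be the square root of $Q_1/P_1=(5+i\sqrt3)/(2\sqrt7)$ with positive real part. Then \eqref{coef} determines the other coefficients, starting with $a_2=\rho^3(\bar P_2+Q_2)/(|P_2|^2-|Q_2|^2)$. To four decimal places,
$$a_1=0.9861+0.1660\,i,\qquad a_2=0.1575+0.0182\,i.$$
In particular $|a_1|=1$, $9.5^\circ<\arg a_1<9.6^\circ$ and $|a_2|<0.16$. For $j\ge3$ we have $|P_j|-|Q_j|>0.8$ and $\sum_l\rho^{2j-l}\le\rho^4/(1-\rho)<0.081$. Induction gives
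$$|a_j|\le0.16^{\,j-1}\qquad(j\ge1),$$
so $A$ converges for $|t|<6$.

Let $p(t)=\xi-2+a_1t+a_2t^2$ and $t_0=0.44-0.83\,i$. Direct substitution gives $|p(t_0)|<0.008$ and $|p'(t_0)|>1.15$. For $|t|\le1$ we have $|A-2-p|\le0.16^2/0.84<0.031$. Thus on the circle $|t-t_0|=0.04$,
$$|A(t)-2-p'(t_0)(t-t_0)|<0.008+0.001+0.031<0.046<|p'(t_0)(t-t_0)|.$$
By Rouch\'e's theorem, $A-2$ has a simple zero $t_*$ inside this circle. It satisfies $|t_*|<0.98$ and $-65^\circ<\arg t_*<-59^\circ$.

For even $k\ge2$, write
$$y_k(t_*)=\xi(1+\eta_k),\qquad\eta_k=\frac{a_1}{\xi}\rho^kt_*(1+\theta_k).$$
For odd $k\ge1$, do the same with $\bar\xi$ and $\bar a_1$. The coefficient bounds give $|\theta_1|<0.078$ and $|\theta_k|<0.034$ for $k\ge2$, so $|\arg(1+\theta_k)|$ is less than $4.5^\circ$ and $2^\circ$ respectively. Hence $\arg\eta_k$ lies in $(-88^\circ,-77^\circ)$ for even $k$ and in $(-50^\circ,-33^\circ)$ for odd $k$. In both cases $\eta_k$ has positive real part, so $|y_k|>\sqrt3$. The remaining claims follow from $|\eta_1|<0.28$ and $|\eta_k|<0.13$ for $k\ge2$.
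\end{proof}

\begin{lemma}\label{dense}
For all large $n$ divisible by 4, the graph $\Gamma_n$ is hyperbolic and $vol(\Gamma_n)\le(2n+4)v_{tet}$. Its strands admit some $m_n\in[1,2]$, at which their horocusps have a point of tangency and total volume
$$c_n=\sqrt3\,n+O(1).$$
\end{lemma}

\begin{proof}
Let $n=4h$. We construct a balanced sequence symmetric about the index $2h$, working outward from the middle. Implied constants are independent of $h$, of the indices, and of $|t|\le1$.

Let $\Phi$ be the square of the map $(x,y,z)\mapsto(xy-z,x,y)$ of $\mathbb C^3$, so that $\Phi$ moves the recursion back two steps. It has Jacobian 1, fixes $o=(\bar\xi,\xi,\bar\xi)$, and preserves $F=x^2+y^2+z^2-xyz$, which vanishes at $o$. The involution $\sigma(x,y,z)=(z,y,x)$ conjugates $\Phi$ to $\Phi^{-1}$.

The curve $Z=(y_{-1},y_0,y_1)$ satisfies $\Phi(Z(qt))=Z(t)$. So $u=Z'(0)$ and $\sigma u$ are eigenvectors of $D=d\Phi_o$, with eigenvalues $q^{-1}$ and $q$. The third eigenvalue is 1, and we choose a norm with $\|D\|=q^{-1}$. Since $dF_o\circ D=dF_o$, both $u$ and $\sigma u$ lie in $\ker dF_o$. The set $\{x=z,\ F=0\}$ is a smooth curve near $o$, because $F_x(o)=F_z(o)=2\bar\xi-3\ne0$. Hence it has a holomorphic parametrization $W$ with $W(0)=o$ and $W'(0)=u+\sigma u$.

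For $0\le j\le h$, put
$$E_j=\Phi^j(W(q^ht))-Z(q^{h-j}t)-q^{h+j}t\,\sigma u.$$
Then $E_0=O(q^{2h})$. If $|E_j|\le q^{h-j}$, the first two terms on the right lie within $O(q^{h-j})$ of $o$, and there $d\Phi=D+O(q^{h-j})$. So for some constant $B$,
$$|E_{j+1}|\le q^{-1}(1+Bq^{h-j})|E_j|+Bq^{2h}.$$
Since $\prod_l(1+Bq^l)$ converges, iteration gives $|E_{j+1}|\le B'q^{2h-j-1}$ with $B'$ constant. For large $h$ this is at most $q^{h-j-1}$, so the induction continues. Therefore
$$\Phi^j(W(q^ht))=Z(q^{h-j}t)+O(q^h)\qquad(0\le j\le h).$$

Call the coordinates of the left side $x_{k-1}(t),x_k(t),x_{k+1}(t)$, where $k=2(h-j)$. Then $x_k(t)=y_k(t)+O(q^h)$ for all $0\le k\le2h+1$. As $t_*$ is a simple zero, there is $t_h=t_*+O(q^h)$ with $x_0(t_h)=2$. Set $x_k=x_{n-k}=x_k(t_h)$ for $0\le k\le2h$. Condition (i) holds because $W$ lies in $\{x=z,\ F=0\}$. Since $x_k=y_k(t_*)+O(q^h)$ for $k\le2h$, Lemma \ref{series} gives (ii) and (iii) for large $h$. So Lemma \ref{block} applies.

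We have $\sqrt3<|y_k(t_*)|=\sqrt3+O(\rho^k)$ for all $k\ge0$. Hence $m_n=\min|x_k|=\sqrt3+O(q^h)$, and the $\lambda$-lengths in layer $k$ are $1+O(\rho^{\min(k,n-k)})$. The eight horospherical triangles of that layer thus cut off volume $\sqrt3+O(\rho^{\min(k,n-k)})$. The errors have bounded sum, and the caps contribute a bounded amount.
\end{proof}

\section{Cusp Density of Knots}

Let $\mathcal N$ consist of 0 and the integers $n$ allowed in Lemma \ref{dense}. The value $n=0$ will mean that no piece of high density is used, and we set $vol(\Gamma_0)=c_0=0$ and $m_0=2$.

\begin{lemma}\label{close}
Fix one of the conditions (a) and (b) of Theorem \ref{main}. There are constants $a>0$ and $0<b\le4+4\sqrt3$ with the following property. Let $G$ be a frame for $J$ of width $\omega$ in which $\{e_1,e_2\}$ admits 2, and let $n\in\mathcal N$. Then there are hyperbolic knots $K_N\subset Y$ satisfying the condition such that, as $N\to\infty$,
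$$vol(K_N)\to vol(G)+a+2\,vol(\Gamma_n),\qquad cv(K_N)\to(\omega+b)\frac{m_n^2}{4}+2c_n.$$
The volumes converge strictly from below.
\end{lemma}

\begin{proof}
In each case we build a link $L$ consisting of a knot $K$ and some rings. Its exterior is glued from $X(G)$, two copies of $X(\Gamma_n)$ if $n>0$, and fixed pieces of total volume $a$. The cusp of $K$ is made from $e_1$, $e_2$, the strands of the copies of $\Gamma_n$, and edges of the fixed pieces that admit 2 and have total width $b$.

By Lemma \ref{glue}, $K$ then admits $m_n$. This horocusp is maximal. For $n>0$ it has a tangency in $X(\Gamma_n)$, and for $n=0$ it has one on $\partial X(G)$, since horocycles of length 2 on a thrice-punctured sphere are tangent. So the two stated limits are $vol(L)$ and $cv_R(L,K)$. By Remark \ref{fill}, it suffices to construct $L$ so that suitable $\pm1/N$ fillings of the rings give knots satisfying the condition.

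\emph{Condition (a).} Take the planar prism graph with triangles $v_1p_1q_1$ and $v_2p_2q_2$, joined by edges $v_1p_2$, $q_2p_1$ and $q_1v_2$. It is a vertex sum of two tetrahedral graphs. Unzip $p_1q_1$ and $p_2q_2$ so that each triangle closes up to a loop $U_i$ and the three joining edges become one edge from $v_1$ to $v_2$. In the resulting graph $H$, the loops form an unlink that meets each of the two disks once. The loops admit 2 and have total width $b=4$, and the volume is $a=4v_{oct}$.

If $n>0$, take vertex sums of $G$ with $\Theta(s_0,s_n)$ and with its mirror image, matching the long edges with $e_1$ and $e_2$. Next take a vertex sum with $H$ at $v_1$, matching $U_1$ with the cycle. Apart from rings, we now have two loops joined by an edge. Unzip this edge to obtain $L$.

Fill the ring of the mirror image by $-1/N$ and all other rings by $1/N$. The two loops become the split union of an unknot and $J\#T\#\overline T$, where $T$ has at most two bridges and $\overline T$ is its mirror image. Such a $T$ is invertible, so $T\#\overline T$ is slice. The knot $K_N$ is a band sum of the two loops. One birth and one saddle give a concordance to it from $J\#T\#\overline T$, so $K_N$ is concordant to $J$.

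\emph{Condition (b).} We imitate the symmetric form of two-bridge knots of unknotting number one \cite{KM}. Let the ball $B$ be a regular neighborhood of $e_3$. The cycle of $G$ meets $B$ in the rational tangle of slope $r_0$, the slope of the meridian of $e_3$. (The slope of a rational tangle is that of the curve bounding a disk between its strings.) Choose a neighbor $r_1$ of $r_0$, a slope $r_2$ with $(r_1,r_2)$ in the orbit of $(s_0,s_n)$, and a neighbor $c$ of $r_2$. Write $\tau_r$ for the Dehn twist of $S$ about $r$, and put $\tau=\tau_c$. On primitive vectors $\tau r_2=r_2\pm2c$, so $(r_2,\tau r_2)$ is in the orbit of $(s_0,s_3)$.

Delete $e_3$ and replace the tangle by the one of slope $\tau r_0$. This joins the same pairs of endpoints, so we get a knot $K$. To form $L$, keep the rings of $G$ and add rings of slopes
$$r_0,\quad r_1,\quad r_2,\quad\tau r_2,\quad\tau r_1$$
on $\partial B$ and on successive parallel spheres inside it. If $n=0$, take $r_2=r_1$ and omit the third and fourth rings.

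Cut along these spheres. The outer piece is $X(G)$. It is followed by the exteriors of a tetrahedral graph, $\Gamma_n$, $\Gamma_3$ and $\Gamma_n$, with the copies of $\Gamma_n$ absent if $n=0$. Since $\tau r_1$ and $\tau r_0$ are neighbors, the innermost piece is a thrice-punctured sphere times an interval, which just identifies the last two boundary spheres. By Remark \ref{three}, we have $a=2v_{oct}+10v_{tet}$ and $b=4+4\sqrt3$.

Filling the rings of $G$ by $1/N$ leaves $B$ intact and turns the original cycle into a copy of $J$ in $Y$. Fill the five new rings so as to twist $N,N,N,-N,-N$ times. With $\psi=\tau_{r_0}^N\tau_{r_1}^N\tau_{r_2}^N$, the tangle in $B$ now has slope
$$\psi\,\tau_{\tau r_2}^{-N}\,\tau_{\tau r_1}^{-N}\,\tau(r_0)=\psi\tau\psi^{-1}(r_0)=\tau_{\psi(c)}(r_0).$$
For $n=0$, drop the factors belonging to the omitted rings. Thus $K_N$ differs from $J$ by one full twist on the two strands enclosed by $\psi(c)$, which is a crossing change.
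\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $w\ge21$, let $n$ be the largest element of $\mathcal N$ with $2c_n\le w-21$. The gaps in $\mathcal N$ are bounded and $c_n=\sqrt3\,n+O(1)$, so $w-2c_n$ is bounded by a universal constant. Define $\omega$ by
$$(\omega+b)\frac{m_n^2}{4}=w-2c_n.$$
Since $1\le m_n\le2$, there is a universal $\Omega$ with
$$4+\tfrac{7\sqrt3}{2}<17-4\sqrt3\le\omega\le\Omega.$$
By Lemma \ref{dense},
$$2\,vol(\Gamma_n)\le4n\,v_{tet}+O(1)=2c_n/d_0+O(1)\le w/d_0+O(1).$$
So if $w\le d_0v-C$, then $u=v-a-2\,vol(\Gamma_n)$ is at least $C/d_0-O(1)$. Choose $C$ so that this exceeds the number $u_0$ of Lemma \ref{frame}. That lemma gives a frame with volume within $\eps$ of $u$ and width within $\eps$ of $\omega$. For this frame, the limits in Lemma \ref{close} are within $\eps$ of $v$ and $w$. Hence $K_N$ has the required properties for all large $N$. These knots have infinitely many different volumes.
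\end{proof}

\begin{theorem}\label{links}
Let $J$ be an $l$-component link in $Y$ and let $\eps>0$. There is a constant $C$ with the following property. If $w_1,\dots,w_l\ge21$ and $\sum w_i\le d_0v-C$, then $J$ is concordant to a hyperbolic link $L=K_1\cup\dots\cup K_l$ for which $vol(L)$, $cv_R(L,K_i)$ and $cv(L)$ are within $\eps$ of $v$, $w_i$ and $\sum w_i$.
\end{theorem}

\begin{proof}
Apply Myers' theorem to $l$ arcs, one with both ends on each component. As in Lemma \ref{frame}, this gives a hyperbolic union of $l$ theta graphs. Carry out the construction for (a) on the $i$th one with target $w_i$ and error $\eps/l$, and adjust the total volume on the first. The volume added apart from this adjustment is at most $\sum w_i/d_0$ plus a constant, as before. The $l$ maximal cusps lie in different pieces, so they have disjoint interiors. After a slight shrinking they remain disjoint in all long fillings, which gives the statement about $cv(L)$.
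\end{proof}

It remains to prove that an upper margin is necessary. We adapt Rogers' dissection for sphere packings \cite{Rogers} to the Ford domain. This recovers B\"or\"oczky's bound with a nonnegative local error term.

\begin{proof}[Proof of Theorem \ref{gap}]
Lift the maximal cusp to a horoball packing with one horoball $H_\infty$ of height 1. Let the others have centers $z_i$ and diameters $D_i\le1$. The points at least as close to $H_\infty$ as to any other horoball are those on or above the graph of $\sqrt g$, where
$$g(z)=\max_i\,(D_i-|z-z_i|^2)>0.$$
The function $g$ is 2-Lipschitz, and the regions where a single term attains the maximum tile the plane by convex polygons. If $T$ is the cusp torus, then
$$vol(K)=\frac12\int_T\frac1g,\qquad cv(K)=\frac12\operatorname{area}(T).$$

Suppose the point of the graph over $z$ has $k$ nearest horoballs, in unit directions $\nu_1,\dots,\nu_k$. Their distance from the point is $-\frac12\log g(z)$, so their disjointness says that $u_{ij}:=|\nu_i-\nu_j|^2/4\ge g(z)$. Also $\sum_{i<j}u_{ij}\le k^2/4$. Hence
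\begin{equation}\label{kballs}
g(z)\le\frac{k}{2(k-1)}.
\end{equation}
So $g$ is at most $g_0=1$ everywhere, at most $g_1=3/4$ on the sides of the polygons, and at most $g_2=2/3$ at their vertices.

Consider a polygon on which $g=D-|z-\zeta|^2$. Let $p_0$ be its point nearest to $\zeta$, let $p_1$ be the point of one of its sides nearest to $\zeta$, and let $p_2$ be an endpoint of that side. The nondegenerate triangles $p_0p_1p_2$ tile the polygon. Convexity gives $\langle p_i-\zeta,p_j-\zeta\rangle\ge|p_i-\zeta|^2$ for $i\le j$. Thus, in barycentric coordinates,
$$g\Big(\sum t_ip_i\Big)=\sum_{i,j}t_it_j\big(D-\langle p_i-\zeta,p_j-\zeta\rangle\big)\le\sum_{i,j}t_it_j\,g_{\min(i,j)}=:g^*.$$
We have $g^*\ge2/3$, and the mean of $1/g^*$ is the same on every triangle. For the figure-eight knot the polygons are regular hexagons and $g=g^*$, so this mean is $1/d_0$. Therefore
\begin{equation}\label{defect}
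d_0\,vol(K)-cv(K)=\frac{d_0}{2}\int_T\Big(\frac1g-\frac1{g^*}\Big),
\end{equation}
and the integrand is nonnegative.

Put $\eta=0.03$, and suppose $g(z')\le2/3-\eta$ for some $z'$. The disk of radius $\eta/2$ about $z'$ embeds in $T$, since every nontrivial translation of a maximal cusp has length at least 1. On this disk the integrand is at least
$$\frac1g-\frac32\ge\frac94\Big(\frac23-g\Big)\ge\frac94\big(\eta-2|z-z'|\big).$$
So \eqref{defect} is at least $3\pi d_0\eta^3/32>10^{-6}$.

Otherwise $g>2/3-\eta>5/8$ everywhere. By \eqref{kballs}, every vertex has exactly four nearest horoballs, so the dual canonical decomposition \cite{EP} consists of tetrahedra. The dihedral angles of each are the angles of the triangle with sides $\sqrt{u_{12}u_{34}}$, $\sqrt{u_{13}u_{24}}$ and $\sqrt{u_{14}u_{23}}$. These sides exceed $2/3-\eta$ and have sum at most 2, so their ratios are less than $1.15$. The angles then have cosines between $0.33$ and $0.622$, so they lie strictly between $2\pi/7$ and $2\pi/5$. Every edge therefore has valence six. Making all the tetrahedra regular gives a complete hyperbolic structure, which is the given one by Mostow--Prasad rigidity. This proves the first claim.

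A knot complement made of regular ideal tetrahedra is arithmetic, and the figure-eight knot is the only arithmetic knot in $S^3$ \cite{Reid}. This gives the upper bound on the supremum. The lower bound follows from Theorem \ref{main} with $\eps=1/2$, $v=V+1/2$ and $w=d_0v-C$.
\end{proof}

\section{Cusp Crossing Density}

We end with the links $L(n,k)$ of \cite{AKMSSW}. Take $k$ concentric circles and $n$ thin radial loops, each loop crossing each circle twice, and make the diagram alternating. Then add the axis $A$ of the circles. In \cite[Section 4]{AKMSSW}, it was proved that the complement consists of $2n(k-1)$ regular ideal octahedra. Their standard horoball packing gives $cv(L(n,k))\ge6n(k-1)$.

\begin{theorem}
Cusp crossing densities of hyperbolic links in $S^3$ are dense in $[0,3]$.
\end{theorem}

\begin{proof}
The axis bounds a disk that meets each circle once and misses the loops. Twisting $j\ge0$ times along this disk gives a link $L_j$ with the same complement, and a diagram of it with
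$$2nk+2k+jk(k-1)$$
crossings. In $L_j$, each circle has linking number $\pm1$ with $A$ and with each loop, and linking number $\pm j$ with each other circle. In any diagram, two components with linking number $\ell$ cross at least $2|\ell|$ times. So the displayed number is $c(L_j)$.

Take $n=k^2$. Then $d_{cc}(L_0)\ge3-O(1/k)$. As $j\to\infty$, the numbers $d_{cc}(L_j)$ decrease to 0, and each is at least $1-1/k$ times the previous one. Letting $k\to\infty$ proves the theorem.
\end{proof}

Whether 3 is an upper bound for cusp crossing density, as is also conjectured in \cite{AKMSSW}, is not settled here.

\end{document}
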